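\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{ithm}{Theorem}
\newtheorem{iques}[ithm]{Question}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title{On the exponent of shift groups of projective planes of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $G$ be an abelian group containing a relative
difference set with parameters $(p^m,p^m,p^m,1)$. It is an open problem whether
$G$ has to be elementary abelian. We prove that, if it is not, then it has at
least three cyclic factors of maximal order. This solves the problem for planes
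of order $p^3$, for every odd prime $p$, and shows that the exponent of $G$ is
always at most $p^{(m+2)/3}$. We do not solve the problem for $m\geq 4$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Pi$ be a projective plane of order $n$. Dembowski and Piper~\cite{DP}
sorted the large abelian collineation groups of $\Pi$ into eight types. Those of
type~(b) fix a flag and act regularly on the $n^2$ points off the fixed line, as
well as on the $n^2$ lines missing the fixed point. We call them \emph{shift
groups}. An abelian group $G$ of order $n^2$ is a shift group of some plane if and
only if it has a subgroup $N$ and a subset $D$, both of size $n$, such that the
differences of distinct elements of $D$ run exactly once through
$G\setminus N$. Such a set $D$ is a \emph{relative difference set} with
parameters $(n,n,n,1)$. The graph of a planar function~\cite{DO} is an example,
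and so is the set attached to a commutative semifield. We refer to~\cite{PSZ} for
a survey.

When $n$ is even, shift groups were determined by Ganley~\cite{Ga}: they are
the groups $(\Z/4\Z)^m$. When $n$ is odd, Blokhuis, Jungnickel and
Schmidt~\cite{BJS} proved that $n$ is a prime power $p^m$ and that $G$ has rank at
least $m+1$. In all known examples the rank is $2m$. What remains of the
classification of shift groups is therefore the following question.

\begin{iques}\label{ques}
Is every shift group of a plane of odd order elementary abelian?
\end{iques}

The answer is positive for $m=1$ by the rank bound, and for $m=2$ by work of Ma
and Pott~\cite{MP}. For arbitrary $m$, character sums in the style of
Turyn~\cite{Tu} bound the exponent of $G$ by roughly $\sqrt n$. For instance, a
theorem of Ma and Schmidt~\cite{MS}, valid for a wider range of parameters, gives
$\exp G\leq p^{\lfloor m/2\rfloor+1}$. For $m=3$, this bound and the rank bound
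leave the two candidates $\Z/p^2\Z\times(\Z/p\Z)^4$ and
$(\Z/p^2\Z)^2\times(\Z/p\Z)^2$. By contrast, abelian collineation groups of order
$n(n-1)$ are now completely understood, after the work of Jungnickel and de
Resmini~\cite{JR} and of Low and Schmidt~\cite{LS}.

\subsection*{Presentation of the results}

We do not answer Question~\ref{ques} in full. Our main result is a restriction
on the possible counterexamples which holds for all $p$ and all $m$.

\begin{ithm}\label{thm:main}
Let $p$ be an odd prime and $G$ be a shift group of a plane of order $p^m$. If
$G$ has exponent $p^s$ with $s\geq2$, then $G$ contains $(\Z/p^s\Z)^3$.
\end{ithm}

No assumption is made on the position of $N$ in $G$. Together with the rank
bound, Theorem~\ref{thm:main} settles the case $m=3$ which, to our knowledge, was
the first open one. It also lowers the bound on the exponent from about
$n^{1/2}$ to about $n^{1/3}$.

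\begin{icor}\label{cor:main}
Let $p$ be an odd prime and $G$ be a shift group of a plane of order $p^m$.
\begin{enumerate}
\item The exponent of $G$ is at most $p^{(m+2)/3}$.
\item If $m\leq3$, then $G$ is elementary abelian.
\item If $m=4$, then $G$ is elementary abelian or isomorphic to
$(\Z/p^2\Z)^3\times(\Z/p\Z)^2$.
\end{enumerate}
\end{icor}

The proof rests on the study of the sums $a+b$ with $a,b\in D$. A Galois argument
shows that their multiset does not change when each $a+b$ is replaced by
$a+b+tp^{s-1}(a-b)$, whatever the integer $t$. It is helpful to picture the pair
$(a,b)$ as a point which travels with constant velocity $p^{s-1}(a-b)$ inside a
coset of $p^{s-1}G$. If these cosets have dimension $1$ or $2$, we show that many
of the points have to travel in rows of $p$, filling a line and sharing the same
velocity. Each row produces pairs of differences of elements of $D$ which are
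congruent modulo $p^{s-1}G$, and there are not enough such pairs.

\subsection*{Some perspectives}

The step which produces rows is specific to low dimension. To see this, take a
union of $\frac{p^2+1}2$ one-dimensional subspaces of $(\F_{p^2})^2$ and remove
the origin. At each remaining element $x$, put two points with velocities
$\pm\xi x$, where $\xi\in\F_{p^2}\setminus\F_p$ is fixed. The multiset of
positions is constant in time, but there is no row. Moreover the number of points
is $p^4-1$, so that the second moment estimate of \S\ref{ssec:lower} does not
detect this configuration. A complete answer to Question~\ref{ques} will thus need
another ingredient.

\subsection*{Organization of the paper}

Section~\ref{sec:rds} collects the facts we need on relative difference sets and
proves the invariance of the multiset of sums. In \S\ref{sec:pairs}, we draw its
consequences inside a single coset and introduce regular pairs, which formalize
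the rows mentioned above. Their number is bounded from above and from below in
\S\ref{sec:count}. We compare the two bounds in \S\ref{sec:proof}.

\section{Difference sets, characters and sums}\label{sec:rds}

This section fixes the notation and recalls the classical description of the
character values of $D$. Its outcome is Proposition~\ref{prop:inv}.

In the whole article, $p$ is an odd prime, $m$ is a positive integer and
$n=p^m$. Groups are written additively.

\subsection{Relative difference sets}

We fix an abelian group $G$ of order $n^2$, a subgroup $N$ of order $n$ and a
subset $D\subset G$ of size $n$ with the following property: the number of pairs
$(a,b)\in D^2$ such that $a-b=g$ is
\begin{equation}\label{eq:rds}
n \ \text{ if } g=0,\qquad 0 \ \text{ if } g\in N\setminus\{0\},\qquad
1 \ \text{ if } g\in G\setminus N.
\end{equation}
We write $p^s$ for the exponent of $G$.

\begin{lem}\label{lem:sidon}
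If $a,b,a',b'\in D$ satisfy $a+b=a'+b'$, then $(a',b')$ is $(a,b)$ or $(b,a)$.
\end{lem}

\begin{proof}
We have $a-a'=b'-b$. If this element is zero, then $(a',b')=(a,b)$. Otherwise
\eqref{eq:rds} gives $(a,a')=(b',b)$.
\end{proof}

The only result on shift groups that we use without proof is the following one.

\begin{thm}[Blokhuis--Jungnickel--Schmidt~\cite{BJS}]\label{thm:bjs}
The rank of $G$ is at least $m+1$.
\end{thm}

Let $j$ be the number of factors $\Z/p^s\Z$ in a decomposition of $G$ into cyclic
groups. Theorem~\ref{thm:bjs} means that $|pG|\leq p^{m-1}$, and hence implies
\begin{equation}\label{eq:bjs}
j\,(s-1)\leq m-1.
\end{equation}

\subsection{Character values}

For a complex character $\chi$ of $G$, we put $\chi(D)=\sum_{a\in D}\chi(a)$. It
follows from \eqref{eq:rds} that, for $\chi\neq1$,
\begin{equation}\label{eq:char}
\chi(D)=0 \ \text{ if $\chi$ is trivial on $N$},\qquad
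|\chi(D)|^2=n \ \text{ otherwise}.
\end{equation}

\begin{lem}\label{lem:hyperplane}
A coset of a subgroup of index $p$ in $G$ contains at most
$\frac1p\big(n+(p-1)\sqrt n\big)$ elements of $D$.
\end{lem}

\begin{proof}
If $H$ has index $p$, then
$|D\cap(x+H)|=\frac1p\sum_\chi\chi(D)\overline{\chi(x)}$, where $\chi$ runs over
the $p$ characters which are trivial on $H$. We conclude by \eqref{eq:char}.
\end{proof}

Let $\zeta$ be a primitive $p^s$-th root of unity and $\gamma$ be a quadratic
Gauss sum of $\F_p$. Thus $\gamma^2=\pm p$ and $\gamma$ lies in the $p$-th
cyclotomic field. The next lemma is a standard instance of Turyn's
self-conjugacy argument~\cite{Tu}.

\begin{lem}\label{lem:value}
If $\chi$ is nontrivial on $N$, then $\chi(D)=\pm\gamma^m\zeta^e$ for some
integer $e$.
\end{lem}

\begin{proof}
The ring $\Z[\zeta]$ has a unique prime ideal above $p$, and this ideal is stable
under complex conjugation. From $\chi(D)\overline{\chi(D)}=p^m$, we deduce that
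$\chi(D)$ and $\gamma^m$ generate the same ideal. Their quotient is an algebraic
integer of modulus $1$. Since $\Q(\zeta)/\Q$ is abelian, all its conjugates have
modulus $1$ as well. By Kronecker's theorem it is a root of unity, and the roots of
unity in $\Q(\zeta)$ are the $\pm\zeta^e$.
\end{proof}

\subsection{Invariance of the sums}

\begin{prop}\label{prop:inv}
Let $c$ be an integer divisible by $p$. Then the two families
$$\big(a+b\big)_{(a,b)\in D^2}\qquad\text{and}\qquad
\big(a+b+c\,(a-b)\big)_{(a,b)\in D^2}$$
take each value of $G$ the same number of times.
\end{prop}

\begin{proof}
By Fourier inversion, we have to check that
$$\chi^{1+c}(D)\cdot\chi^{1-c}(D)=\chi(D)^2$$
for every character $\chi$. This is clear when $\chi=1$. When $\chi\neq1$ is
trivial on $N$, both sides vanish, because $1\pm c$ is prime to $p$. In the
remaining case, we write $\chi(D)=\varepsilon\gamma^m\zeta^e$ with
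$\varepsilon=\pm1$. The automorphism $\zeta\mapsto\zeta^{1\pm c}$ of $\Q(\zeta)$
fixes the $p$-th roots of unity, and so it fixes $\gamma$. Applying it, we get
$\chi^{1\pm c}(D)=\varepsilon\gamma^m\zeta^{e(1\pm c)}$, and the identity follows.
\end{proof}

\section{Pairs and their tracks}\label{sec:pairs}

From now on, we assume that $s\geq2$ and we set
$$r=p^{s-1},\qquad P=rG,\qquad K=\{g\in G : rg=0\}.$$
The group $P$ is an $\F_p$-vector space of dimension $j$, and $|K|=n^2/p^j$. As
$p$ divides $r$, we have $P\subset K$. We regard the cosets of $P$ as affine
spaces over $\F_p$. The purpose of this section is to understand
Proposition~\ref{prop:inv} inside one of them.

\subsection{Definitions}

The word \emph{pair}, without further precision, refers to an element of $D^2$.

\begin{definit}
The \emph{position} of a pair $(a,b)$ is $x=a+b$ and its \emph{velocity} is
$v=r(a-b)\in P$. The pair is \emph{moving} if $v\neq0$. In this case, its
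\emph{track} is the line $x+\F_p v$. We say that the pair is \emph{located} in a
subset of $G$ if its position belongs to this subset.
\end{definit}

Let $\Sigma\subset G$ be the set of positions of moving pairs. By
Lemma~\ref{lem:sidon}, each element of $\Sigma$ is the position of exactly two
pairs, and these have opposite nonzero velocities. In particular, a moving pair is
determined by its position and its velocity.

\begin{lem}\label{lem:flow}
For each $t\in\F_p$, the map which sends a moving pair of position $x$ and
velocity $v$ to $x+tv$ takes its values in $\Sigma$, and takes each of them
exactly twice. In particular, all tracks are contained in $\Sigma$.
\end{lem}

\begin{proof}
We have just seen this for $t=0$. In general, we lift $t$ to an integer and apply
Proposition~\ref{prop:inv} with $c=tr$. The pairs of velocity zero contribute in
the same way to both families, so they can be removed.
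\end{proof}

\begin{definit}
A moving pair of velocity $v$ is \emph{regular} if every point of its track is the
position of a pair of velocity $v$.
\end{definit}

\subsection{Parallel tracks}

\begin{prop}\label{prop:parallel}
Let $X$ be a coset of $P$. If the tracks of the moving pairs located in $X$ are
all parallel, then all these pairs are regular.
\end{prop}

\begin{proof}
Let $L=x_0+\F_pv_0$ be one of these tracks. A moving pair whose track meets $L$ is
located in $X$, and then its track is $L$ by assumption. Let $\Omega$ be the set
of $(y,z)\in\F_p^2$ for which there is a moving pair of position $x_0+yv_0$ and
velocity $zv_0$. Since $L\subset\Sigma$, Lemma~\ref{lem:flow} shows that
$(y,z)\mapsto y+tz$ maps $\Omega$ two-to-one onto $\F_p$, for every $t\in\F_p$.
If $\omega$ is a primitive $p$-th root of unity, we obtain
$$\sum_{(y,z)\in\Omega}\omega^{\alpha y+\beta z}=0
\qquad(\alpha\in\F_p^\times,\ \beta\in\F_p).$$
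By Fourier inversion, the indicator function of $\Omega$ does not depend on $y$.
This means that the moving pairs with track $L$ are regular.
\end{proof}

\subsection{The case of a plane}

When $j=2$, a coset of $P$ holds $p^2$ pairs on average. We show that tracks can
cross only in a coset where this average is exceeded.

\begin{prop}\label{prop:plane}
We assume that $j=2$. Let $X$ be a coset of $P$ in which fewer than $p^2+p+2$
pairs are located. Then all the moving pairs located in $X$ are regular.
\end{prop}

\begin{proof}
We set $T=X\setminus\Sigma$ and $\tau=|T|$. The number of moving pairs located in
$X$ is $W=2(p^2-\tau)$. Being even, it is at most $p^2+p$. Therefore
\begin{equation}\label{eq:tau}
\tau\geq\frac{p(p-1)}2>0.
\end{equation}

For a line $L\subset X$, let $w(L)$ be the number of moving pairs with track $L$.
For each of the $p+1$ directions $\delta$ of $X$, let $W_\delta$ be the sum of the
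$w(L)$ over the lines of direction $\delta$. Summing the conclusion of
Lemma~\ref{lem:flow} over $t$, we find that $\sum_{L\ni x}w(L)$ is $2p$ if
$x\in X\cap\Sigma$, and is $0$ if $x\in T$. We now sum over the points $x$ of a
line $L$ of direction $\delta$. This gives
$$p\,w(L)+W-W_\delta=2p\,|L\cap\Sigma|.$$
If $L$ meets $T$, it is not a track, so that $w(L)=0$. Consequently all the lines
of direction $\delta$ which meet $T$ do so in the same number $t_\delta$ of
points. If $\ell_\delta\leq p$ is the number of these lines, we have
\begin{equation}\label{eq:lines}
t_\delta\,\ell_\delta=\tau\qquad\text{and}\qquad\sum_\delta t_\delta=\tau+p,
\end{equation}
the second equality being obtained by counting the points of $T$ on the $p+1$
lines through a fixed point of $T$.

We claim that $p$ divides $\tau$. Otherwise $\ell_\delta\leq p-1$ for all
$\delta$, and \eqref{eq:lines} yields $\frac{p+1}{p-1}\,\tau\leq\tau+p$, that is
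$\tau\leq\frac{p(p-1)}2$. By \eqref{eq:tau} equality holds. This is absurd, as
$\frac{p(p-1)}2$ is a multiple of $p$.

Next, we claim that $t_\delta=p$ for some $\delta$. If not, the first equality in
\eqref{eq:lines} forces $\ell_\delta=p$ for all $\delta$. The second one then reads
$\frac{p+1}p\,\tau=\tau+p$. It gives $\tau=p^2$ and $t_\delta=p$, a contradiction.

Hence $T$ contains a line. Every track in $X$ avoids this line and is therefore
parallel to it. We conclude by Proposition~\ref{prop:parallel}.
\end{proof}

\section{On the number of regular pairs}\label{sec:count}

We denote by $R$ the number of regular pairs. Our estimates of $R$ involve the
following three integers, which record the position of $N$:
$$u=|P\cap N|,\qquad h=|K\cap N|,\qquad
\kappa=|K\setminus N|=\frac{n^2}{p^j}-h.$$
Multiplication by $r$ maps $N$ into $P\cap N$ with kernel $K\cap N$, so that
\begin{equation}\label{eq:h}
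h\geq n/u.
\end{equation}
A pair $(a,b)$ has velocity zero if and only if $a-b\in K$. By \eqref{eq:rds},
there are $n+\kappa$ such pairs.

\subsection{An upper bound}

Each $k\in P\setminus N$ can be written in a unique way as $k=b-b'$ with
$b,b'\in D$. We let $A(k)$ be the number of elements $a\in D$ such that $r(a-b)$ is
a nonzero multiple of $k$. Obviously $A(k)\leq n$. When $j=2$, we also have
\begin{equation}\label{eq:A}
A(k)\leq\frac{n+(p-1)\sqrt n}p-2.
\end{equation}
Indeed, the condition $r(a-b)\in\F_pk$ then defines a coset of a subgroup of index
$p$, to which Lemma~\ref{lem:hyperplane} applies. The two elements $b$ and $b'$ lie
in this coset, and they are not counted by $A(k)$ since $rb=rb'$.

\begin{prop}\label{prop:upper}
Let $A$ be a real number such that $A(k)\leq A$ for all $k\in P\setminus N$. Then
$$(p-1)\,R\leq(p^j-1)\,\kappa+(p^j-u)(2A-h).$$
\end{prop}

\begin{proof}
We count the triples $(a,b,t)$ where $(a,b)$ is a regular pair and
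$t\in\F_p^\times$. Given such a triple, let $v$ be the velocity of $(a,b)$ and let
$(a',b')$ be the pair of position $a+b+tv$ and velocity $v$. Since $rv=0$, we have
$r(a'+b')=r(a+b)$ and $r(a'-b')=r(a-b)$. As $p$ is odd, it follows that $ra'=ra$
and $rb'=rb$. Thus the elements
$$k=a'-a\qquad\text{and}\qquad k'=b-b'$$
belong to $K$, and $k-k'=tv$ is a nonzero element of $P$. By \eqref{eq:rds}, each
of $k$ and $k'$ is either zero or outside $N$.

We first consider the triples for which $k$ and $k'$ are both nonzero. Then $k$
determines $a$, $k'$ determines $b$, and the relation $k-k'=tv$ determines $t$. So
it suffices to count the possible $(k,k')$. There are $\kappa$ choices for $k$.
Given $k$, there are $p^j-1$ choices for $k'$ if $k+P$ avoids $N$, and $p^j-1-u$
choices otherwise. Exactly $h/u$ cosets of $P$ in $K$ meet $N$, and each of them
has $p^j-u$ elements outside $N$. The number of these triples is then at most
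$$(p^j-1)\,\kappa-h\,(p^j-u).$$

If $k=0$, then $k'=-tv$ is one of the $p^j-u$ elements of $P\setminus N$. It
determines $b$ and leaves at most $A(k')$ possibilities for $a$, after which $t$ is
determined. This case contributes at most $(p^j-u)A$ triples. If $k'=0$, then
$k=tv\in P\setminus N$ determines $a$ and $a'$. As $r(b-a')=-v$, there are at most
$A(k)$ possibilities for $b$, and we get the same bound. Adding the three
contributions proves the proposition.
\end{proof}

\subsection{A lower bound}\label{ssec:lower}

\begin{prop}\label{prop:lower}
If $j=1$, then $R=n^2-n-\kappa$. If $j=2$, then
$$R\geq\theta n^2-n-\kappa\qquad\text{where}\qquad
\theta=\frac{p^2+3p+2}{2p^2+4p+4}.$$
\end{prop}

\begin{proof}
If $j=1$, all tracks are parallel and all moving pairs are regular by
Proposition~\ref{prop:parallel}.

We now assume that $j=2$. For a coset $X$ of $P$, we write the number of pairs
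located in $X$ as $p^2+Y(X)$. There are $n^2/p^2$ cosets and $n^2$ pairs, whence
$\sum_XY(X)=0$. Parseval's identity on $G/P$ and \eqref{eq:char} give
$$\sum_XY(X)^2=\frac{p^2}{n^2}\sum_{\substack{\chi\neq1\\ \chi_{|P}=1}}
|\chi(D)|^4\leq n^2.$$

We set $d=p+2$ and call $X$ \emph{crowded} if $Y(X)\geq d$. To bound the number of
pairs located in crowded cosets, we argue as in the proof of Cantelli's inequality.
For any real number $Y\geq d$, we have
$$p^2+Y\leq(p^2+d)\,\frac{dY+p^2}{d^2+p^2}
\leq(p^2+d)\left(\frac{dY+p^2}{d^2+p^2}\right)^2.$$
Here the first inequality is an equality at $Y=d$ and its right hand side has slope
at least $1$, while the second one holds because the fraction is at least $1$.
Besides, the two moments computed above give
$\sum_X(dY(X)+p^2)^2\leq(d^2+p^2)\,n^2$. Hence
$$\sum_{X\text{ crowded}}\big(p^2+Y(X)\big)\leq\frac{p^2+d}{p^2+d^2}\,n^2
=(1-\theta)\,n^2.$$
At least $\theta n^2$ pairs are thus located in cosets which are not crowded. At
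most $n+\kappa$ of them have velocity zero, and the others are regular by
Proposition~\ref{prop:plane}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Theorem~\ref{thm:main} asserts that $j\geq3$ as soon as $s\geq2$. We rule out the
values $1$ and $2$ in turn, and then derive Corollary~\ref{cor:main}.

\subsection{One factor of maximal order}

We assume that $j=1$, so that $n\geq p^2$ by \eqref{eq:bjs}. We apply
Proposition~\ref{prop:upper} with $A=n$. If $u=p$, it gives $R\leq\kappa$. If
$u=1$, then $h=n$ by \eqref{eq:h}, and it gives $R\leq\kappa+n=n^2/p$. In both
cases, $R$ and $\kappa$ are at most $n^2/p$. By Proposition~\ref{prop:lower},
$$n^2-n=R+\kappa\leq\frac{2n^2}p\leq\frac{2n^2}3.$$
This implies $n\leq3$, which is a contradiction.

\subsection{Two factors of maximal order}

We assume that $j=2$, so that $n\geq p^3$ by \eqref{eq:bjs}. Combining
Propositions~\ref{prop:upper} and~\ref{prop:lower}, we obtain
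\begin{equation}\label{eq:final}
\theta n^2\leq n+(p+2)\left(\frac{n^2}{p^2}-h\right)
+\frac{p^2-u}{p-1}\,(2A-h).
\end{equation}

If $p\geq5$, we take $A=n$ and drop the terms in $h$, which are nonpositive.
Dividing by $n^2$, we find
$$\theta\leq\frac{p+2}{p^2}+\frac{2p+3}{p^3}\leq\frac7{25}+\frac{13}{125}<\frac12.$$
This is impossible since $\theta>\frac12$.

If $p=3$, then $\theta=\frac{10}{17}$. The inequality $(\sqrt n-6)^2\geq0$ can be
rewritten as $\frac{n+2\sqrt n}3-2\leq\frac{7n}{18}$. By \eqref{eq:A}, we may
therefore take $A=\frac{7n}{18}$. The right hand side of \eqref{eq:final} is a
decreasing function of $h$, so \eqref{eq:h} allows us to replace $h$ by $n/u$.
As $\frac{10}{17}-\frac59=\frac5{153}$, we arrive at
$$\frac{5n}{153}\leq1-\frac5u+\frac{9-u}2\left(\frac79-\frac1u\right).$$
For $u=1$, $3$ and $9$, the right hand side equals $-\frac{44}9$, $\frac23$ and
$\frac49$ respectively. Hence $n<21$, which contradicts $n\geq27$. The proof of
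Theorem~\ref{thm:main} is complete. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

There is nothing to prove if $s=1$. If $s\geq2$, Theorem~\ref{thm:main} and
\eqref{eq:bjs} give
$$3(s-1)\leq j\,(s-1)\leq m-1.$$
Thus $s\leq\frac{m+2}3$ and $m\geq4$, which proves (1) and (2). When $m=4$, these
inequalities force $s=2$ and $j=3$. Since $G$ has order $p^8$, it is then
isomorphic to $(\Z/p^2\Z)^3\times(\Z/p\Z)^2$. This proves~(3). \qed

\end{document}
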